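\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\rH{\mathrm H}
\newcommand\rM{\mathrm M}
\newcommand\tmf{\mathrm{tmf}}
\newcommand\pt{\mathrm{pt}}
\newcommand\GL{\mathrm{GL}}
\newcommand\half{[\tfrac12]}
\DeclareMathOperator\im{im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}

\title{Topological Mathieu Moonshine at odd primes:\\ a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
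The main theorem of Johnson-Freyd's \emph{Topological Mathieu Moonshine} asserts that $\tmf^{-27}_\omega(B\rM_{24})\half=0$ for both nonzero twists $\omega\in\rH^4(\rM_{24};\bZ\half)$, and that restriction to a point is nonzero in degree $-3$ for exactly one of them. We show that both assertions are false as stated, and we prove the corrected theorem. For one twist the group in degree $-27$ does vanish, and we give a short proof. For the other it contains an explicit nonzero transfer. The restriction map in degree $-3$ is zero for both.
\end{abstract}

\section{Introduction}

Mathieu Moonshine began with the observation of Eguchi, Ooguri, and Tachikawa~\cite{EOT} that dimensions of representations of $\rM_{24}$ appear in the elliptic genus of a K3 surface. Johnson-Freyd~\cite{JF} proposed to explain the resulting mock modular forms by the vanishing of a class $[\overline{V^{f\natural}}]\nu$ of degree $-27$ in twisted $\rM_{24}$-equivariant topological modular forms. To test this at odd primes, he considered the following problem.

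\begin{question}
Let $\omega$ be a nonzero element of $\rH^4(\rM_{24};\bZ\half)\cong\bZ_3$. Does $\tmf^{-27}_\omega(B\rM_{24})\half$ vanish? Does the generator $\nu$ of $\tmf^{-3}(\pt)\half\cong\bZ_3$ extend to $\tmf^{-3}_\omega(B\rM_{24})\half$?
\end{question}

His main result~\cite[Theorem~1.8]{JF} says that the group vanishes for both values of $\omega$, and that $\nu$ extends for exactly one. We cannot prove that statement, because each half of it is false. We instead settle both questions for both twists.

Let $\mathbf{24}$ be the real permutation representation of $\rM_{24}$. For $\epsilon=\pm1$, form the rank-zero virtual bundle and the Thom spectrum
\[ V_\epsilon=\epsilon\,(\mathbb R^{24}-\mathbf{24}),\qquad X_\epsilon=(B\rM_{24})^{V_\epsilon}. \]
The two nonzero twisted cohomologies of $B\rM_{24}$ are the untwisted cohomologies of $X_{+1}$ and $X_{-1}$ (see \S\ref{sub.twists}). Our $\epsilon$ is the same as the one in~\cite{JF}.

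\begin{theorem}\label{thm.main}
Let $E=\tmf\half$.
\begin{enumerate}
\item[\textup{(a)}] $E^{-27}(X_{+1})=0$.
\item[\textup{(b)}] $E^{-27}(X_{-1})\neq0$.
\item[\textup{(c)}] The restriction $E^{-3}(X_\epsilon)\to E^{-3}(\pt)$ is zero for both $\epsilon=+1$ and $\epsilon=-1$.
\end{enumerate}
\end{theorem}

Part~(a) and the case $\epsilon=-1$ of part~(c) are the portions of \cite[Theorem~1.8]{JF} that hold. Part~(b) and the case $\epsilon=+1$ of part~(c) contradict the rest, whichever sign convention is used for twists. We do not decide which twist corresponds to the physical anomaly. Nor does (b) by itself refute the moonshine conjecture, which concerns a single element.

The plan for (a) comes from~\cite{JF}: restrict to two subgroups of order $9$, and compare the operator $\cD=\cP+\epsilon r$ on the mod-$3$ cohomology of $\rM_{24}$ with the torsion in $\tmf$. That the Steenrod power $\cP$ governs such calculations is also the theme of work of Hill~\cite{Hill} and Chatham~\cite{Chatham}. The twisted transfer in (b) is modelled on the class $[\mathbf{24}]$ of \cite[\S2.3]{JF}. No result of these three papers is used in our proofs.

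Two changes shorten the argument. In Section~\ref{sec.ordinary} we write the odd cohomology of $\rM_{24}$ as differential $1$-forms. The action of $\cD$ is then given, on each piece of a filtration, by a single formula, and the required exactness is read from one table. In Section~\ref{sec.tower} we replace the derivation of the Atiyah--Hirzebruch differentials by one lemma on $k$-invariants. This removes the Hasse invariant, the differentials $\mathrm d_5$ and $\mathrm d_9$, the $\tmf$-homology of $B\Sigma_3$, and the tensor calculus of $3$-complexes. The proof of (a) is complete at the end of Section~\ref{sec.tower}. Section~\ref{sec.counter} proves (b) and (c).

\subsection{Notation}

We write $G=\rM_{24}$, $\bZ_n=\bZ/n\bZ$, $E=\tmf\half$, and $\pi_n=\pi_nE$. As in the spectral sequence of~\cite{JF}, the prime $2$ is inverted in the coefficient spectrum. Ordinary cohomology has coefficients in $\bF_3$ unless others are shown. The Bockstein is $\Box$, the first Steenrod power is $\cP$, and $\cP^j$ is its $j$-fold \emph{composite}. Thus $\cP^3=0$.

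The Postnikov section of $E$ with homotopy in degrees $a,\dots,b$ is $E[a,b]$. The \emph{leading term} of a class in $E[n,\infty)^m(X)$ is its image in $\rH^{m+n}(X;\pi_n)$.

\section{The mod-$3$ cohomology of $\rM_{24}$}\label{sec.ordinary}

\subsection{Restriction to subgroups of order $9$}

We recall the $3$-local structure of $G$ from~\cite{ATLAS,Green}. There are two classes of elements of order $3$, called $3\mathrm A$ and $3\mathrm B$, with cycle shapes $1^63^6$ and $3^8$. A Sylow $3$-subgroup $S$ is extraspecial of order $27$ and exponent $3$, with centre of type $3\mathrm A$. It has four maximal subgroups $A,A',B,B'\cong\bZ_3^2$. The elements outside the centre of $S$ are of class $3\mathrm A$ in $A$ and $A'$, and of class $3\mathrm B$ in $B$ and $B'$. In $G$, the subgroup $A'$ is conjugate to $A$, and $B'$ to $B$. The normalizer of $A$ acts on $A$ through all of $\GL_2(\bF_3)$. The normalizer of $B$ acts on $B$ through the Borel subgroup preserving the centre of $S$.

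Each of these four groups has cohomology $\bF_3[y,z]\otimes\bigwedge[dy,dz]$, where $y,z$ have degree $2$ and $dy,dz$ have degree $1$. We choose $z$ to vanish on the centre of $S$. The derivation $\cP$ sends $y\mapsto y^3$ and $z\mapsto z^3$ and kills $dy$ and $dz$, so it commutes with the de Rham differential $d$. Put $c=y^3-yz^2$, so that $\cP c=-z^2c$. We use the following polynomial subrings.
\[
\begin{array}{lllll}
\text{On }A: & \cA=\bF_3[s,t], & s=c^2+z^6,\ \ t=z^2c^2, & \cP s=t, & \cP t=0.\\[2pt]
\text{On }B: & \cB=\bF_3[r,s], & s=c^2,\ \ r=z^2, & \cP s=rs, & \cP r=-r^2.
\end{array}
\]
The degrees of $r,s,t$ are $4,12,16$. The form $zc\,dy\,dz$ has degree $10$ and is killed by $\cP$.

We need three published results.
\begin{enumerate}
\item[(i)] (Green~\cite{Green}.) With subscripts denoting degrees,
\[ \rH^\bullet(G;\bZ_{(3)})\cong\bZ_{(3)}[x_4,x_{11},x_{12},x_{16}]/(3x_4,\,3x_{11},\,9x_{12},\,3x_{16},\,x_{11}^2,\,x_4x_{16}). \]
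\item[(ii)] (Milgram--Tezuka~\cite{MT}; see also Leary~\cite{Leary}.) Restriction to the four maximal subgroups is injective on $\rH^\bullet(S)$. Hence $\rH^\bullet(G)$ injects into $\rH^\bullet(A)\times\rH^\bullet(B)$.
\item[(iii)] (M\`ui~\cite{Mui}.) The $\GL_2(\bF_3)$-invariants of $\rH^\bullet(A)$ are free over $\cA$ on $1$, $zc\,dy\,dz$, $ds$, $dt$. The invariants of $\rH^\bullet(B)$ under $y\mapsto y+z$ are free over $\bF_3[z,c]$ on $1$, $dz$, $y\,dz-z\,dy$, $dy\,dz$.
\end{enumerate}
Imposing invariance under the sign changes of $y$ and $z$ shows that the Borel invariants of $\rH^\bullet(B)$ are free over $\cB$ on $1$, $zc\,dy\,dz$, $dr$, $ds$. Here $dr=-z\,dz$ and $ds=-zc(y\,dz-z\,dy)$.

Let $\Lambda=\bF_3[r,s,t]/(rt)$. This is the fibre product of $\cA$ and $\cB$ over $\bF_3[s]$.

\begin{proposition}\label{prop.ring}
According to the degree modulo $4$, the cohomology $\rH^\bullet(G)$ is as follows.
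\[
\begin{array}{c|c|c|c}
0&1&2&3\\ \hline
\Lambda&0&\Lambda\{U\}&\cA\{ds,dt\}\oplus\cB\{dr,ds\}
\end{array}
\]
Braces denote free modules. The first and last identifications are given by restriction to $A$ and $B$. The class $U$ has degree $10$, and $\cP U=0$.
\end{proposition}

\begin{proof}
We apply universal coefficients to (i). In degrees $1\bmod4$ we get zero.

In degrees $0\bmod 4$, restriction embeds $\rH^\bullet(G)$ in $\cA\times\cB$ by (ii) and (iii). The two components agree on the centre of $S$, where $r=t=0$ and $s=y^6$. So the image lies in $\Lambda$. By (i) the dimensions are equal in each degree.

In degrees $2\bmod4$, the integral Bockstein is an isomorphism onto the odd part of $\rH^\bullet(G;\bZ_{(3)})$, which is $\Lambda\{x_{11}\}$. Let $U$ correspond to $x_{11}$. By (iii), both restrictions of $U$ are multiples of $zc\,dy\,dz$. So $\cP U=0$ by (ii).

In degrees $3\bmod4$, (ii) and (iii) give an embedding into the stated module. By (i), the source has the graded dimension of $\Sigma^{11}\Lambda\oplus\Sigma^{-1}\Lambda^{>0}$, where $\Sigma$ raises degrees by one. Substitute $\Lambda=\cB\oplus t\cA$ and $\Lambda^{>0}=r\cB\oplus s\bF_3[s]\oplus t\cA$, and use $\cA=\bF_3[s]\oplus t\cA$. The result is $\Sigma^{11}\cA\oplus\Sigma^{15}\cA\oplus\Sigma^3\cB\oplus\Sigma^{11}\cB$. So the embedding is onto.
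\end{proof}

For $p\geq5$ the Sylow $p$-subgroups of $G$ are cyclic, and so contribute no odd integral cohomology. Using the Thom isomorphism, we conclude that
\begin{equation}\label{eq.gap}
\rH^m(X_\epsilon;\Pi)=0\quad\text{for } m\equiv1\bmod4
\end{equation}
whenever $\Pi$ is a finite sum of copies of $\bZ\half$ and $\bZ_3$.

\subsection{The two twists}\label{sub.twists}

By~\cite[Theorem~1.1]{ABG}, the $\tmf$-cohomology of the Thom spectrum of a rank-zero spin bundle $V$ is the cohomology of its base twisted by $\frac{p_1}2(V)$, up to a universal sign convention. The bundles $V_\epsilon$ are spin, because $G$ is perfect and has trivial Schur multiplier.

We also write $r$ for the generator of $\rH^4(G;\bZ\half)\cong\rH^4(G)$ that reduces to $r\in\Lambda$. Let $C\subset B$ be generated by an element of class $3\mathrm B$, and let $L$ be a nontrivial complex character of $C$. Then $r|_C=c_1(L)^2\neq0$. The cycle shape $3^8$ gives
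\[ V_\epsilon|_C=-8\epsilon\,(L-\mathbb R^2). \]
Thus $p_1(V_\epsilon)=\epsilon r$, and $X_{\pm1}$ realize the two nonzero twists. Likewise $\cP$ multiplies the Thom class by $\epsilon r$, as can be checked on $C$. Under the Thom isomorphism $\rH^\bullet(X_\epsilon)\cong\rH^\bullet(G)$, the operation $\cP$ therefore becomes
\[ \cD=\cP+\epsilon r. \]

Since $\rH^4(A;\bZ)$ injects into $\rH^4(A)$, we have $r|_A=0$ integrally. So over $A$ there is a \emph{Thom class} $\theta\in E^0(BA^{V_\epsilon})$, meaning a class that restricts to $1$ on a fibre.

\subsection{Exactness of $\cP+r$}

\begin{proposition}\label{prop.exact}
For $\cD=\cP+r$ acting on $\rH^\bullet(G)$,
\begin{align*}
\ker\cD&=\im\cD^2\quad\text{in degrees }0,10,19\bmod36,\\
\ker\cD^2&=\im\cD\phantom{^2}\quad\text{in degrees }3,12,22\bmod36.
\end{align*}
\end{proposition}

\begin{proof}
Each equality, in a given degree, passes from a submodule and its quotient to the whole module. So we may filter. The ring $\Lambda$ has the submodule $\cA t$ with quotient $\cB$, and similarly for $\Lambda\{U\}$. On the $1$-forms,
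\[
\cP\,dt=0,\quad\cP\,ds=dt\quad\text{on }A;\qquad
\cP\,dr=r\,dr,\quad\cP\,ds=r\,ds+s\,dr\quad\text{on }B.
\]
So $\cA\,dt$ and $\cB\,dr$ are submodules, with quotients $\cA\,ds$ and $\cB\,ds$. We obtain eight pieces. Each is either $\Sigma^h\cA$ with the operator $\cP$, in which case we set $e=0$, or $\Sigma^h\cB$ with the operator $\cP+er$. The values of $h$ and $e$ are listed below.

Each piece is a direct sum of strings, one for each $l\geq0$. The string has basis $v_i=s^{l-i}t^i$ ($0\leq i\leq l$) in the first case, and $v_i=s^lr^i$ ($i\geq0$) in the second. In both cases
\[ \deg v_i=h+12l+4i,\qquad \cD v_i=(l+e-i)\,v_{i+1}. \]
Cut the string wherever the coefficient is zero mod $3$. Every block has length three, and so satisfies both equalities, except possibly the first block. That block has length one if $l+e\equiv0$, and length two if $l+e\equiv1$.

Put $a=h-12e$. Modulo $36$, the blocks of length one lie in degree $a$, and those of length two in degrees $a+12$ and $a+16$. Hence $\ker\cD=\im\cD^2$ can fail only in degrees $a$ and $a+16$, while $\ker\cD^2=\im\cD$ can fail only in degrees $a$ and $a+12$. These residues are:
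\[
\begin{array}{c|cccccccc}
 &\cA t&\cB&\cA tU&\cB U&\cA\,dt&\cA\,ds&\cB\,dr&\cB\,ds\\ \hline
h&16&0&26&10&15&11&3&11\\
e&0&1&0&1&0&0&2&2\\ \hline
a&16&24&26&34&15&11&15&23\\
a+12&28&0&2&10&27&23&27&35\\
a+16&32&4&6&14&31&27&31&3
\end{array}
\]
The rows $a$ and $a+16$ avoid $0,10,19$. The rows $a$ and $a+12$ avoid $3,12,22$.
\end{proof}

\section{The Postnikov tower of $\tmf\half$}\label{sec.tower}

\subsection{Review of the coefficients}

We quote the following from~\cite[\S\S4--6]{Bauer}, with the names of classes used in~\cite{JF}. Each $\pi_n$ is a finitely generated $\bZ\half$-module, and is finite unless $4\mid n$. We have $\pi_0\cong\pi_8\cong\bZ\half$ and $\pi_4=0$. Define $f_n\in\pi_n$ by the table
\[
\begin{array}{c|ccccccccc}
n&0&3&10&13&20&27&30&37&40\\ \hline
f_n&1&\nu&\mu&\nu\mu&\mu^2&\{\nu\Delta\}&\mu^3&\{\nu\Delta\}\mu&\mu^4
\end{array}
\]
and by $f_{n+72}=\Delta^3f_n$. The $f_n$ with $72\nmid n$ have order $3$ and form a basis of the torsion. Up to sign,
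\[ \langle\nu,\nu,\nu\rangle=\mu,\qquad\langle\mu^2,\nu,\nu\rangle=\{\nu\Delta\},\qquad\nu\{\nu\Delta\}=\mu^3. \]

Call $(n,n')$ a \emph{link} if it is a pair of consecutive entries of the top row, translated by a nonnegative multiple of $72$. Then $n'=n+4j-1$ with $j\in\{1,2\}$. Multiplying the relations above by powers of $\mu$ and $\Delta^3$ gives
\begin{equation}\label{eq.link}
\pm f_{n'}=\nu f_n\quad(j=1),\qquad\qquad\pm f_{n'}\in\langle f_n,\nu,\nu\rangle\quad(j=2).
\end{equation}

We also use some standard low-degree facts about Eilenberg--Mac\,Lane spectra. In degrees $\leq7$, the cohomology $\rH^\bullet(H\bZ\half)$ has basis $1,\cP,\Box\cP$, in degrees $0,4,5$. The group $\rH^{4j}(H\bF_3)$ is spanned by $\cP^j$ for $j=1,2$. Finally, $\rH^4(H\bF_3;\bZ\half)=0$.

\subsection{The $k$-invariants}

\begin{lemma}\label{lemma.k}
Let $(n,n')$ be a link, with $n'=n+4j-1$. There is a nonzero class
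\[ \iota_n\in\rH^n(E[n,\infty))=\Hom(\pi_n,\bF_3) \]
such that $\cP^j\iota_n=0$ if $n\not\equiv13\bmod72$. If $n\equiv13\bmod 72$, then $\cP^2\iota_n=\Box\cP\psi$ for some class $\psi$ of degree $n+3$.
\end{lemma}

\begin{proof}
Suppose first that $4\nmid n$. Then $\pi_n=\bZ_3$, and we set $\iota_n(f_n)=1$. Let $Y=E[n,n'-1]$. Choose $\phi:\pi_{n'}\to\bF_3$ with $\phi(f_{n'})\neq0$, and let $k\in\rH^{n'+1}(Y)$ be the image under $\phi$ of the next $k$-invariant. It pulls back to zero on $E[n,\infty)$.

The homotopy groups $\pi_l$ of $Y$ with $l>n$ are free, and are zero unless $4\mid l$. Such a group can contribute to $\rH^{n'+1}(Y)$ only if $n'+1-l$ is $4$ or $5$. Among the links under consideration this happens only for $n\equiv13$ and $l=n+3$. In that case $Y\simeq\Sigma^nH\bF_3\vee\Sigma^{n+3}H\pi_{n+3}$, because $\rH^4(H\bF_3;\bZ\half)=0$. Therefore
\[ k=\lambda\,\cP^j\iota_n+\Box\cP\psi',\qquad\lambda\in\bF_3, \]
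where $\psi'$ has degree $n+3$ and the second term occurs only for $n\equiv13$.

It remains to see that $\lambda\neq0$. Let $K_1=S^0\cup_\nu e^4$ and $K_2=K_1\cup_\nu e^8$, with $2$ inverted. Try to extend $f_n:S^n\to E[n,\infty)$ over $\Sigma^nK_j$. When $j=2$ it extends over $\Sigma^nK_1$, and does so uniquely, since $\nu f_n=0$ and $\pi_{n+4}=0$. For either $j$, the obstruction on the top cell is $\pm f_{n'}$, by~\eqref{eq.link}. So we get a map $\Sigma^nK_j\to Y$ on which $k$ is nonzero. The class $\psi'$ pulls back to zero for degree reasons, so $\lambda\neq0$.

If $n\equiv0$ or $20\bmod72$, define $\iota_n$ by pulling back $\iota_{n+10}$ along $\mu:\Sigma^{10}E[n,\infty)\to E[n+10,\infty)$. It is nonzero because $\mu f_n=f_{n+10}$. It is killed by $\cP^j$ because the links starting at $n$ and at $n+10$ have the same $j$.
\end{proof}

\subsection{Climbing the tower}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
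Let $X=X_{+1}$ and $\xi\in E^{-27}(X)$. We show by induction that $\xi$ lifts to $E[n,\infty)$ for every $n\geq0$. Given a lift $\xi_n$ with leading term $x\in\rH^{n-27}(X;\pi_n)$, it suffices to change the lift so that $x=0$.

If $4\mid n$, then $x=0$ by~\eqref{eq.gap}. The other degrees with $\pi_n\neq0$ have $\pi_n=\bZ_3$. They are listed here, with the value of $j$ for the link starting at $n$:
\[
\begin{array}{c|cccccc}
n\bmod72&3&10&13&27&30&37\\ \hline
n-27\bmod36&12&19&22&0&3&10\\
j&2&1&2&1&2&1
\end{array}
\]
In each case the link $(m,n)$ ending at $n$ has $n=m+4i-1$ with $i=3-j$, and $m\not\equiv13\bmod 72$.

Lemma~\ref{lemma.k} gives $\cP^jx=0$. This includes the case $n\equiv13$, since $\psi$ pulls back to a class of degree $n-24\equiv1\bmod4$, which vanishes by~\eqref{eq.gap}. By Proposition~\ref{prop.exact},
\[ x=\cP^iw\quad\text{for some }w\in\rH^{m-28}(X). \]

We lift $w$ along $\iota_m$ to a class $\tilde w\in E[m,n-1]^{-28}(X)$. The obstructions lie in $\rH^{m-27}(X;\ker\iota_m)$ and in $\rH^{l-27}(X;\pi_l)$ for $m<l<n$. Whenever one of these coefficient groups is nonzero, the corresponding index $m$ or $l$ is divisible by $4$. So all the obstructions vanish by~\eqref{eq.gap}.

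Now use the cofibre sequence
\[ E[n,\infty)\longrightarrow E[m,\infty)\longrightarrow E[m,n-1]\overset\partial\longrightarrow\Sigma E[n,\infty). \]
By Lemma~\ref{lemma.k}, the class $\cP^i\iota_m\in\rH^{n+1}(E[m,n-1])$ vanishes on $E[m,\infty)$. Hence it equals $\lambda\,\partial^*\iota_n$ for some integer $\lambda$. It follows that $\lambda\,\partial\tilde w\in E[n,\infty)^{-27}(X)$ has leading term $\cP^iw=x$. This class maps to zero in $E^{-27}(X)$. So $\xi_n-\lambda\,\partial\tilde w$ is a lift of $\xi$ with zero leading term, which completes the induction.

Thus $\xi$ vanishes in every $E[0,n]^{-27}(X)$, and it comes from $\lim^1_n\Gamma_n$, where $\Gamma_n=E[0,n]^{-28}(X)$. For $n\geq28$, restriction to a point $\Gamma_n\to\pi_{28}$ has finite kernel, since the cohomology of $G$ is finite in positive degrees. Transfer from the trivial subgroup shows that the image of $E^{-28}(X)$ in $\pi_{28}$ contains $|G|\,\pi_{28}$. So the image of $E^{-28}(X)$ has finite index in $\Gamma_n$. The tower $\{\Gamma_n\}$ is therefore Mittag-Leffler, and $\xi=0$.
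\end{proof}

\section{The two corrections}\label{sec.counter}

\subsection{A nonzero transfer in degree $-27$}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
Take $\epsilon=-1$, write $b=\{\nu\Delta\}$, and let $\theta$ be a Thom class over $A$. We claim that
\[ \tr_A^G(b\,\theta)\in E^{-27}(X_{-1}) \]
has nonzero restriction to $C$. Since $A$ contains no element of class $3\mathrm B$, the group $C$ acts freely on $G/A$. The number of orbits is $|G|/27$, which is prime to $3$. By the double coset formula, the restriction is that number times $\tr_1^C(b)$. So it suffices to show that $\tr_1^C(b)\neq0$ in the cohomology of $BC^{V_{-1}}=\Sigma^{-16}BC^{8L}$.

Smash the cofibre sequence $S(L)_+\to S^0\to S^L$ with $S^{7L}$, and take homotopy orbits. This gives a cofibre sequence
\[ S^{14}\vee S^{15}\longrightarrow BC^{7L}\longrightarrow BC^{8L}\longrightarrow S^{15}\vee S^{16}. \]
The first term is the Thom spectrum of $7L$ over the circle $S(L)/C$, and is the $15$-skeleton of $BC^{7L}$. The last map, followed by the collapse onto $S^{16}$, comes from the Pontryagin--Thom collapse of $S^L$ onto a neighbourhood of a free orbit. It is therefore the transfer, up to sign.

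If $\tr_1^C(b)=0$, then by exactness the class $b$ on the $15$-cell extends to an element of $E^{-12}(BC^{7L})$. As $BC^{7L}$ has no cells below dimension $14$, this element lifts to $E[26,\infty)=E[27,\infty)$. Its leading term generates $\rH^{15}(BC^{7L})$, and is killed by $\cP$ by Lemma~\ref{lemma.k}. But a generator of that group is $dz$ times the Thom class, and $\cP$ multiplies it by $7z^2\neq0$. This is a contradiction.
\end{proof}

The discrepancy can be seen within~\cite{JF}. For $\epsilon=-1$, Proposition~3.7 there lists a $\cD$-cohomology class $R$ of degree $3$. By the rule in the proof of Theorem~4.6, it contributes $R\otimes\mu^3$ to the $E_9$ page in total degree $-27$. This contribution is missing from Corollary~4.7.

\subsection{The class $\nu$ does not extend}

We need one more fact about the bottom of the Postnikov tower. Since $\pi_4,\dots,\pi_7$ vanish, multiplication by $\nu$ lifts to a map $\Sigma^3E[3,\infty)\to E[8,\infty)$.

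\begin{lemma}\label{lemma.kappa}
There is a class $\kappa\in\rH^{10}(E[8,\infty))$ such that $\cP\kappa=0$ and such that $\kappa$ pulls back to $\pm\cP\iota_3$ under multiplication by $\nu$.
\end{lemma}

\begin{proof}
Consider the cofibre sequence $E[10,\infty)\to E[8,\infty)\to\Sigma^8H\bZ\half$. Since $\rH^3(H\bZ\half)=0$, the class $\iota_{10}$ extends to a class $\kappa$. Since $\rH^6(H\bZ\half)=0$, the relation $\cP\iota_{10}=0$ implies $\cP\kappa=0$.

The group $\rH^7(E[3,\infty))$ is spanned by $\cP\iota_3$, so we need only show that the pullback of $\kappa$ is nonzero. Extend $\nu$ to a map $\Sigma^3K_1\to E[3,\infty)$. Its product with $\nu$ is the collapse onto the top cell followed by $\langle\nu,\nu,\nu\rangle=\pm\mu$. On this map $\kappa$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
Let $V=V_\epsilon$, for either sign, and suppose that $\xi\in E^{-3}(X_\epsilon)$ restricts to $\nu$. A generator $g$ of $S/A$ acts by deck transformations on $BA=ES/A$, and so on $X_A=BA^V$. The class $\xi|_A$ is $g$-invariant.

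\smallskip
\emph{Step 1: there is a $g$-invariant Thom class in $E[0,3]^0(X_A)$.}
Choose any Thom class $\theta\in E^0(X_A)$. The difference $\xi|_A-\nu\theta$ vanishes in $E[0,7]^{-3}(X_A)=\rH^0(X_A;\pi_3)$. It lifts to $E[8,\infty)$, and the lift is unique because $E[0,7]^{-4}(X_A)=0$. Let $\sigma\in\rH^7(X_A)$ be the pullback of $\kappa$. Similarly, $g\theta-\theta$ lifts uniquely to $E[3,\infty)$. Let $\tau\in\rH^3(X_A)$ be its leading term. We have $(g-1)(\xi|_A-\nu\theta)=-\nu(g\theta-\theta)$, so Lemma~\ref{lemma.kappa} gives
\[ \cP\sigma=0,\qquad(g-1)\sigma=\pm\cP\tau. \]

Since $r|_A=0$, the Thom isomorphism for $X_A$ commutes with $\cP$. The groups $\rH^3(A)$ and $\rH^7(A)$ consist of the $1$-forms with linear and with cubic coefficients. The cubics killed by $\cP$ are the combinations of $y^3=\cP y$ and $z^3=\cP z$. So the sequence
\[ 0\longrightarrow\rH^3(A)\overset\cP\longrightarrow\rH^7(A)\overset\cP\longrightarrow\rH^{11}(A) \]
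is exact. Hence $\sigma=\cP\rho$ for some $\rho$, and $\tau=\pm(g-1)\rho$. Regard $\rho$ as an element of $E[0,3]^0(X_A)$ by means of $\Sigma^3H\pi_3\to E[0,3]$. Then one of $\theta\pm\rho$ is $g$-invariant.

\smallskip
\emph{Step 2: $r|_S$ is divisible by a character with kernel $A$.}
Let $M$ be the mapping torus of $g$ on $BA$. Equivalently, $M$ is the circle bundle over $BS$ associated to a character $\chi\in\rH^2(S;\bZ)$ with kernel $A$. By the Wang sequence, the invariant Thom class extends to $E[0,3]^0(M^V)$. The relation $\cP\iota_0=0$ of Lemma~\ref{lemma.k} already holds in $E[0,3]$, since $\rH^4(E[0,3])$ injects into $\rH^4(E)$. So $\cP$ kills the mod-$3$ Thom class of $M^V$. That is, $r|_M=0$ mod $3$.

In fact $r|_M=0$ integrally. Since $r|_A=0$, the Wang sequence places $r|_M$ in the subgroup $\rH^3(A;\bZ)_g\subset\rH^4(M;\bZ)$, where the subscript denotes coinvariants. Likewise $\rH^3(A)_g\subset\rH^4(M)$. Reduction mod $3$ identifies $\rH^3(A;\bZ)$ with the span of $y\,dz-z\,dy$ in $\rH^3(A)$. This span is a $g$-equivariant direct summand, complementary to the symmetric tensors. So reduction is injective on coinvariants, and $r|_M=0$.

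The Gysin sequence of $M\to BS$ now gives $r|_S=\chi\chi'$ for some character $\chi'\in\rH^2(S;\bZ)$.

\smallskip
\emph{Step 3: this is impossible.}
On each of $A'$, $B$, $B'$, the character $\chi$ is nonzero and kills the centre of $S$, so it restricts to $\pm z$. On $B$ and $B'$ we therefore have $\chi\chi'=r=z^2=\chi^2$. As $\bF_3[y,z]$ is a domain, $\chi'=\chi$ on both subgroups. They generate $S$, so $\chi'=\chi$. But then $r|_{A'}=z^2\neq0$, whereas $A'$ is conjugate to $A$ and $r|_A=0$.
\end{proof}

The proof of \cite[Corollary~4.8]{JF} assumes that a differential on $1\otimes\nu$ must be multiplication by a class obtained from $\omega$ through Steenrod operations. Step~1 uses the class $\sigma$, which depends on a chosen extension of $\nu$. It is an obstruction of secondary type, which that argument does not cover.

\end{document}
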